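\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\res}[2]{#1 {\upharpoonright} #2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\bB}{{\bm{B}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\aut}{Aut}

\title{A short proof that generic equivariant expansions do not depend on the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

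\maketitle

\begin{abstract}
Wolman proved that, for a $G_\delta$ class of countable structures whose generic member has trivial algebraic closure and is not definable from equality, the existence of generic equivariant expansions is the same for all countably infinite groups. We give a short proof of this theorem, by a single recursion that adds one clopen tower at a time. It uses nothing beyond the Baire Category Theorem, and needs the hypothesis only on a dense set of structures.
\end{abstract}

\section{Introduction}

An \emph{expansion problem} is a pair $(\K, \K^*)$ of classes of countable structures, in languages $\LL \subseteq \LL^*$. To solve it for $\bA \in \K$ is to interpret the additional symbols so as to obtain a member of $\K^*$, as when one selects a spanning tree in a graph or extends a partial order to a linear order. If the universe of $\bA$ is a countable group $\Gamma$, one can ask for a solution that depends on $\bA$ in a Borel way and commutes with left translations. When this is possible on an invariant dense $G_\delta$ set of structures, $\K$ is said to admit $\Gamma$-equivariant expansions to $\K^*$ \emph{generically} (see Section~\ref{sec:preliminaries} for all definitions).

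Wolman \cite{W} studied how problems of this kind depend on $\Gamma$. For measure, a brief disintegration argument shows that the existence of random expansions is an invariant of orbit equivalence \cite[Theorem~3.7]{W}. This paper concerns his theorem for category, where the group does not matter at all.

\begin{thm}[{\cite[Theorems~1.2, 3.13]{W}}]\label{thm:main}
Let $(\K, \K^*)$ be an expansion problem, where $\K$ is a $G_\delta$ class whose generic element has trivial algebraic closure and is not definable from equality. Then $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically for some countably infinite group $\Gamma$ if and only if it does so for every countably infinite group $\Gamma$.
\end{thm}

The only earlier proof we know is the one in \cite{W}. To pass from a group $\Lambda$ to a group $\Gamma$, it relabels the points of a generic structure on $\Gamma$ by elements of $\Lambda$, equivariantly, so that the result lies in a given comeagre set. The construction elaborates the proof of generic hyperfiniteness in \cite[Theorem~12.1]{KM}. It first establishes homogeneity, freeness and an extension property for generic structures. It then uses a Borel colouring of the intersection graph of the orbit equivalence relation to build partial $\Lambda$-actions indexed by $\N^\N \times \N^\N$, proves three genericity statements about the indices, and selects indices by the Kuratowski--Ulam Theorem.

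We keep Wolman's plan of gluing a relabelling together from finite pieces. We also borrow two of his devices: leaving some points unused at every stage, and comparing a relation on a tuple with the same relation on a translate of that tuple. The simplification is that we never fix a generic structure and search inside it. We make one requirement true on some nonempty open subset of one given open set, and repeat. For this a single structure suffices, and it can be manufactured by permuting any structure with trivial algebraic closure. This removes the need for homogeneity, the extension property, the colouring, the space of indices and the Kuratowski--Ulam Theorem.

Assembling an orbit equivalence relation from finite clopen pieces, modulo a meagre set, goes back to Sullivan, Weiss and Wright \cite{SWW}. For related work on generic equivariant maps for a fixed group, see the Keane--Weiss Theorem \cite[Theorem~2]{Weiss} and \cite{Ber}. None of these results is used below.

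\paragraph*{Organization.} Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:generic} contains the whole proof, which gives the slightly stronger Theorem~\ref{thm:dense}. In Section~\ref{sec:examples} we illustrate the hypotheses; in particular, we note that they do not imply homogeneity, so that avoiding it also repairs a step in \cite{W}. We close with a question in Section~\ref{sec:problems}.

\section{Preliminaries}\label{sec:preliminaries}

Our terminology follows \cite{W}; see \cite{CDST} for general descriptive set theory.

\subsection{Languages and structures}

Languages are countable and relational. A \tb{class of structures} is an isomorphism-closed class $\K$ of countably infinite structures in a fixed language. For a countably infinite set $X$, we write $\K(X)$ for the members of $\K$ with universe $X$.

A \tb{cylinder} with \tb{support} $H$, where $H \subseteq X$ is finite, is a set of the form
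\[\{\bA \in \K(X) : \bA \models \psi(\bar{a})\},\]
with $\psi$ a quantifier-free first-order formula and $\bar{a}$ a tuple from $H$. The cylinders form a countable Boolean algebra, and a clopen basis for the usual topology on $\K(X)$. We call $\K$ a \tb{$G_\delta$ class} if $\K(X)$ is $G_\delta$ in the compact space of all structures on $X$. Then $\K(X)$ is Polish, so by the Baire Category Theorem a countable intersection of dense open subsets of $\K(X)$ is dense. A property holds of the \tb{generic element of $\K$} if it holds on a comeagre subset of $\K(\N)$.

A bijection $\theta: X \to Y$ carries a structure $\bA$ on $X$ to an isomorphic structure $\theta\bA$ on $Y$. This is a homeomorphism $\K(X) \to \K(Y)$ taking cylinders to cylinders. We will repeatedly use that \emph{a permutation fixing a support of a cylinder pointwise maps that cylinder onto itself}. Composition is written as juxtaposition, maps are identified with their graphs, and a permutation of a subset of $X$ is extended to $X$ by the identity.

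Let $\aut_F(\bA)$ be the group of automorphisms of $\bA$ fixing $F$ pointwise. We say $\bA$ has \tb{trivial algebraic closure (TAC)} if, whenever $F$ is finite, each point outside $F$ has an infinite $\aut_F(\bA)$-orbit. We say $\bA$ is \tb{definable from equality} if the truth of each relation on a tuple depends only on which entries of the tuple are equal. Identifying variables, we see that this fails exactly when some atomic formula is true of one injective tuple and false of another.

\subsection{Equivariant expansions}

We identify each element of a countably infinite group $\Gamma$ with the left translation it defines, so that $\Gamma$ acts on $\K(\Gamma)$. The identity of any group is denoted by $1$.

Let $(\K, \K^*)$ be an expansion problem and $Z \subseteq \K(\Gamma)$ be $\Gamma$-invariant. A map $f: Z \to \K^*(\Gamma)$ is an \tb{equivariant expansion map} if the reduct of $f(\bA)$ to $\LL$ is $\bA$ and $f(\gamma\bA) = \gamma f(\bA)$, for all $\bA \in Z$ and $\gamma \in \Gamma$. We say \tb{$\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically} if some invariant dense $G_\delta$ set carries a Borel equivariant expansion map. It would be equivalent to allow invariant comeagre Borel sets, since each contains an invariant dense $G_\delta$ set.

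\section{Generic equivariant expansions}\label{sec:generic}

Call a structure \tb{good} if it has TAC and is not definable from equality.

\begin{thm}\label{thm:dense}
Let $(\K, \K^*)$ be an expansion problem such that $\K$ is $G_\delta$ and the good structures are dense in $\K(\N)$, and let $\Gamma, \Lambda$ be countably infinite groups. If $\K$ admits $\Lambda$-equivariant expansions to $\K^*$ generically, then it admits $\Gamma$-equivariant expansions to $\K^*$ generically.
\end{thm}

As comeagre sets are dense, this implies Theorem~\ref{thm:main}.

Fix $\K, \Gamma, \Lambda$ as in the theorem, and note that the good structures are dense in $\K(\Gamma)$ as well. We will assign to the generic $\bA \in \K(\Gamma)$ a bijection $\theta_\bA: \Gamma \to \Lambda$, built in stages from finite pieces. At each stage there will be a set $W$ such that a point $\delta$ of $\bA$ is still unused whenever $\bA \notin \delta W$. The following condition on $W$ ensures that we do not run out of unused points.

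\begin{defn}
A cylinder $W \subseteq \K(\Gamma)$ is \tb{small} if it has a support $T \ni 1$ such that, for every $\bA \in \K(\Gamma)$, some permutation $\sigma$ of $T \setminus \{1\}$ satisfies $\sigma\bA \notin W$. We call $T$ a \tb{witness} for $W$.
\end{defn}

The empty set is small, and a finite superset of a witness is a witness.

\begin{lem}\label{lem:move}
Let $W$ be small, $U \subseteq \K(\Gamma)$ be open, $\bA \in U$ have TAC, and $F, G \subseteq \Gamma$ be finite and disjoint. There is a permutation $\pi$ of $\Gamma$, fixing $F$ pointwise, such that $\pi\bA \in U \setminus \bigcup_{\delta \in \pi G} \delta W$.
\end{lem}

\begin{proof}
We induct on $|G|$, the case $G = \emptyset$ being trivial. We may assume $U$ is a cylinder, with support $H \supseteq F$. Let $T$ be a witness for $W$ and pick $\alpha \in G$. By TAC, some $g \in \aut_F(\bA)$ sends $\alpha$ to a point $\delta \notin HT^{-1}$, so that $\delta T \cap H = \emptyset$. Applying smallness to $\delta^{-1}\bA$, we find a permutation $\sigma$ of $\delta T \setminus \{\delta\}$ with $\sigma\bA \notin \delta W$. Since $\sigma$ fixes $H \cup \{\delta\}$ pointwise, $\rho = \sigma g$ fixes $F$ pointwise, sends $\alpha$ to $\delta$, and satisfies $\rho\bA = \sigma\bA \in U \setminus \delta W$. The induction hypothesis for $U \setminus \delta W$, $\rho\bA$, $F \cup \{\delta\}$ and $\rho(G \setminus \{\alpha\})$ gives a permutation $\pi'$, and we take $\pi = \pi'\rho$.
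\end{proof}

\begin{lem}\label{lem:shrink}
Let $W$ be small, $U \subseteq \K(\Gamma)$ be nonempty and open, and $F \subseteq \Gamma$ be finite. There are a nonempty cylinder $V \subseteq U$ and a small $W' \supseteq W$ such that the sets $\alpha^{-1}V$, $\alpha \in F$, are pairwise disjoint subsets of $W'$.
\end{lem}

\begin{proof}
We first show that for each $\gamma \neq 1$ there is a nonempty cylinder $V \subseteq U$ such that $V \cap \gamma V = \emptyset$ and $W \cup V$ is small.

We may assume $U$ is a cylinder. Fix a witness $T$ for $W$ that is also a support of $U$, and a good $\bA \in U$. There are an atomic formula $\varphi$ and injective tuples $\bar{a}, \bar{b}$ with $\bA \models \varphi(\bar{a}) \land \lnot\varphi(\bar{b})$. By TAC, any entry of either tuple can be moved outside a given finite set by an automorphism fixing the other entries of that tuple. Doing so for each entry in turn (an easy case of Neumann's Separation Lemma), we may assume that $\bar{a}, \bar{b}, T$ are pairwise disjoint. As $\Gamma$ is infinite and $\gamma \neq 1$, we can also choose, entry by entry, an injective tuple $\bar{s}$ of the same length with $\bar{s}, \gamma\bar{s}, T$ pairwise disjoint. Let
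\[V = \{\bB \in U : \bB \models \varphi(\bar{s}) \land \lnot\varphi(\gamma\bar{s})\}.\]
Any permutation that fixes $T$ pointwise and sends $\bar{a}, \bar{b}$ to $\bar{s}, \gamma\bar{s}$ takes $\bA$ into $V$, so $V \neq \emptyset$. Members of $\gamma V$ satisfy $\varphi(\gamma\bar{s})$, so $V \cap \gamma V = \emptyset$. To move a structure out of $W \cup V$, first permute $T \setminus \{1\}$ to leave $W$. If the result is in $V$, swap $\bar{s}$ with $\gamma\bar{s}$; this takes it out of $V$ and does not affect membership in $W$. Thus $W \cup V$ is small, with witness $T \cup \bar{s} \cup \gamma\bar{s}$.

To deduce the lemma, enlarge $F$ so that $|F| \geq 2$. For each ordered pair of distinct $\alpha, \beta \in F$ in turn, apply the above to the open set $\alpha^{-1}U$ and $\gamma = \beta^{-1}\alpha$, and replace $U, W$ by $\alpha V, W \cup V$. After this step $\alpha^{-1}U$ is contained in $W$ and disjoint from $\beta^{-1}U$, and this persists as $U$ shrinks and $W$ grows. The final $U, W$ are the required $V, W'$.
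\end{proof}

\begin{defn}
A \tb{tower} is a pair $(V, p)$, where $V \subseteq \K(\Gamma)$ is a cylinder and $p$ is an injection from a finite subset of $\Gamma$ into $\Lambda$, whose \tb{levels} $\alpha^{-1}V$, $\alpha \in \dom(p)$, are pairwise disjoint.

Given a set $\T$ of towers, the \tb{charts} of $\bA \in \K(\Gamma)$ are the maps
\[\lambda p \delta^{-1}, \qquad \text{for } (V, p) \in \T,\ \lambda \in \Lambda,\ \delta \in \Gamma \text{ with } \bA \in \delta V,\]
together with all one-point maps $\{(\gamma, \lambda)\} \subseteq \Gamma \times \Lambda$. We say $\T$ is \tb{nested} if, whenever two charts of the same structure intersect (as subsets of $\Gamma \times \Lambda$), one contains the other. We say $\T$ is \tb{admissible} if it is finite and nested, and some small set contains all levels of all of its towers.
\end{defn}

We record three properties of charts.
\begin{enumerate}[label=(C\arabic*)]
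\item If $q$ is a chart of $\bA$, then $\lambda q \gamma^{-1}$ is a chart of $\gamma\bA$ for all $\gamma \in \Gamma$, $\lambda \in \Lambda$.

\item A tower gives $\bA$ a chart through $(\gamma, \lambda)$ exactly when $\gamma^{-1}\bA$ lies in one of its levels, and then this chart is unique and determined by the level. Indeed, if $\gamma = \delta\alpha$ with $\alpha \in \dom(p)$, then $\bA \in \delta V \iff \gamma^{-1}\bA \in \alpha^{-1}V$. So the level determines $\alpha$ and $\delta$, and the value at $\gamma$ determines the left factor.

\item If $\T$ is finite and nested, then by (C2) each point of $\Gamma \times \Lambda$ lies in a unique maximal chart of $\bA$. Two maximal charts have equal or disjoint domains: if the domains meet, then a $\Lambda$-translate of the first, which is maximal by (C1), intersects the second and so equals it.
\end{enumerate}

\begin{lem}\label{lem:extend}
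Let $\T$ be admissible, $U \subseteq \K(\Gamma)$ be nonempty and open, $D \subseteq \K(\Lambda)$ be dense and open, $\gamma \in \Gamma$ and $\lambda \in \Lambda$. There is a tower $(V, p)$ such that $\T \cup \{(V, p)\}$ is admissible and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\emptyset \neq V \subseteq U$, $p(1) = 1$, $\gamma \in \dom(p)$ and $\lambda \in \ran(p)$;
\item $\eta V \subseteq D$ for every bijection $\eta: \Gamma \to \Lambda$ extending $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be a small set containing the levels of $\T$, and call the charts given by $\T$ \emph{old}. The levels are finitely many clopen sets, so by (C2) we may shrink $U$ so that all of its members have the same old charts defined at $1$, and the same ones defined at $\gamma$. Let $q$ be the maximal old chart through $(1, 1)$. If $\gamma \notin \dom(q)$, adjoin to $q$ a maximal old chart defined at $\gamma$, translated by an element of $\Lambda$ so that the two ranges are disjoint. By (C3), $q$ is now an injection with finite domain $F \ni 1, \gamma$, and it is a union of maximal old charts of every member of $U$.

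Extend $q$ to any bijection $\theta: \Gamma \to \Lambda$. Since $\theta^{-1}D$ is dense and open, there is a nonempty cylinder $C \subseteq U \cap \theta^{-1}D$. Fix a good $\bA \in C$ and a support $F \sqcup G$ of $C$ containing $\theta^{-1}(\lambda)$. Apply Lemma~\ref{lem:move} to $W, U, \bA, F, G$ to get $\pi$, and set
\[p = \res{\theta\pi^{-1}}{(F \cup \pi G)}, \qquad U' = (U \cap \pi C) \setminus \bigcup_{\delta \in \pi G} \delta W.\]
The set $U'$ is open and contains $\pi\bA$. By Lemma~\ref{lem:shrink}, there is a nonempty cylinder $V \subseteq U'$ such that $(V, p)$ is a tower whose levels lie in a small set $W' \supseteq W$.

As $p \supseteq q$ and $\ran(p) = \theta(F \cup G)$, (a) holds. If $\eta$ is a bijection extending $p$, then $\theta^{-1}\eta\pi$ fixes the support $F \cup G$ of $C$ pointwise. Hence $\eta V \subseteq \eta\pi C = \theta C \subseteq D$, which is (b).

It remains to see that $\T \cup \{(V, p)\}$ is nested. Let $\bB \in V$. For $\delta \in \pi G$ we have $\delta^{-1}\bB \notin W$, so by (C2) the one-point map $\{(\delta, p(\delta))\}$ is a maximal old chart of $\bB$. The rest of $p$ is $q$, so $p$ is a union of maximal old charts of $\bB$. By (C1), every chart that the new tower gives to any structure is a union of maximal old charts of that structure, and therefore contains each old chart that it intersects. Finally, two charts from the new tower that intersect are equal, by (C2).
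\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $f: Z \to \K^*(\Lambda)$ be a Borel equivariant expansion map, where $Z = \bigcap_n D_n$ is $\Lambda$-invariant and each $D_n \subseteq \K(\Lambda)$ is dense and open. Enumerate the quadruples $(U, n, \gamma, \lambda)$ with $U \subseteq \K(\Gamma)$ a nonempty cylinder, $n \in \N$, $\gamma \in \Gamma$ and $\lambda \in \Lambda$. Starting with no towers, add one for each quadruple in turn by applying Lemma~\ref{lem:extend} to $U, D_n, \gamma, \lambda$. The resulting set $\T$ is an increasing union of nested sets, so it is nested.

Let $O_{n, \gamma, \lambda}$ be the union of the sets $V$ chosen for the quadruples $(U, n, \gamma, \lambda)$, as $U$ varies. It is open, and dense by (a). Thus
\[Y = \bigcap_{\delta \in \Gamma} \, \bigcap_{n, \gamma, \lambda} \delta O_{n, \gamma, \lambda}\]
is a $\Gamma$-invariant dense $G_\delta$ set. For $\bA \in Y$, the charts of $\bA$ through $(1, 1)$ form a chain; let $\theta_\bA$ be their union. For all $n, \gamma, \lambda$, it extends the map $p$ chosen for some quadruple $(U, n, \gamma, \lambda)$. So $\theta_\bA$ is a bijection $\Gamma \to \Lambda$ by (a), and $\theta_\bA\bA \in Z$ by (b). We may therefore define
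\[f'(\bA) = \theta_\bA^{-1} f(\theta_\bA \bA) \in \K^*(\Gamma),\]
which is an expansion of $\bA$. Each condition $\theta_\bA(\gamma) = \lambda$ is open in $Y$, so $\theta_\bA$ and $\theta_\bA^{-1}$ depend continuously on $\bA$, and $f'$ is Borel.

To check equivariance, let $\bA \in Y$, $\gamma \in \Gamma$ and $\lambda = \theta_\bA(\gamma^{-1})^{-1}$. For all sufficiently large charts $q$ of $\bA$ through $(1, 1)$ we have $q(\gamma^{-1}) = \lambda^{-1}$, so by (C1) $\lambda q \gamma^{-1}$ is a chart of $\gamma\bA$ through $(1, 1)$. Taking unions gives $\lambda\theta_\bA\gamma^{-1} \subseteq \theta_{\gamma\bA}$, with equality because both sides are bijections $\Gamma \to \Lambda$. By the equivariance of $f$,
\[f'(\gamma\bA) = \gamma\theta_\bA^{-1}\lambda^{-1} f(\lambda\theta_\bA\bA) = \gamma\theta_\bA^{-1} f(\theta_\bA\bA) = \gamma f'(\bA). \qedhere\]
\end{proof}

\section{Examples}\label{sec:examples}

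The following examples concern the hypotheses, and play no part in the proof.

\begin{eg}[TAC without homogeneity]
Let $\bA$ be the disjoint union of a countably infinite complete graph and countably infinitely many isolated vertices. Its isomorphism class $\K$ is $G_\delta$: it consists of the graphs with arbitrarily large cliques and independent sets in which any two distinct non-isolated vertices are adjacent. Each of the two parts can be permuted freely, so $\bA$ is good and Theorem~\ref{thm:main} applies to $\K$.

However, the embedding that sends one vertex of the clique to an isolated vertex does not extend to a second vertex of the clique. So TAC does not imply the extension property for embeddings asserted in \cite[Lemma~3.14]{W}, which is used in the proof of Theorem~\ref{thm:main} given there.
\end{eg}

\begin{eg}[Dense but not generic TAC]
Let $\K$ be the class of all countably infinite structures with unary predicates $P_0, P_1, \dots$. In the generic element of $\K$ the predicates separate points, so it is rigid and Theorem~\ref{thm:main} does not apply. But every nonempty cylinder contains a structure in which, for some $n$, each pattern of $P_0, \dots, P_n$ occurs infinitely often and the other predicates are empty. Such a structure is good, so Theorem~\ref{thm:dense} applies.
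\end{eg}

\begin{eg}[Two marked points]\label{eg:two}
Let $\K$ consist of the structures $(X, P)$ with $P \subseteq X$ of size two, and let $\K^*$ add a predicate selecting one point of $P$. Then $\K$ is $G_\delta$ and none of its members is definable from equality. As $\K(\Gamma)$ is discrete, a generic expansion map must be defined everywhere. For $\Gamma = \Z$ we can select the smaller point. If $\Gamma$ has an element $\tau$ of order two, then $\tau$ fixes $(\Gamma, \{1, \tau\})$ but neither of its expansions, so there is no equivariant expansion map.
\end{eg}

\section{Problems}\label{sec:problems}

Wolman asks what happens without TAC \cite[Problem~5.1]{W}. By Example~\ref{eg:two}, the assumption cannot simply be deleted. On the other hand, only Lemma~\ref{lem:move} uses its full strength. For Lemma~\ref{lem:shrink} it is enough to have the \emph{weak duplication property}: every finite substructure of a reduct to a finite language has a copy avoiding any given finite set.

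\begin{prob}
Can TAC be replaced by the weak duplication property in Theorem~\ref{thm:main}?
\end{prob}

\begin{thebibliography}{SWW86}

\bibitem[Ber17]{Ber}
A.~Bernshteyn. On Baire measurable colorings of group actions. arXiv:1708.09821, 2017.

\bibitem[Kec95]{CDST}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller. \emph{Topics in Orbit Equivalence}. Lecture Notes in Mathematics 1852. Springer, 2004.

\bibitem[SWW86]{SWW}
D.~Sullivan, B.~Weiss and J.~D.~M. Wright. Generic dynamics and monotone complete $C^*$-algebras. \emph{Trans. Amer. Math. Soc.} \textbf{295} (1986), 795--809.

\bibitem[Wei00]{Weiss}
B.~Weiss. A survey of generic dynamics. In \emph{Descriptive Set Theory and Dynamical Systems}, London Math. Soc. Lecture Note Ser. 277. Cambridge University Press, 2000.

\bibitem[Wol25]{W}
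M.~Wolman. Definable expansions on countable groups and countable Borel equivalence relations. arXiv:2505.04130, version dated May 9, 2025.

\end{thebibliography}

\end{document}
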